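# A short proof of the condensation theorem for random graph colouring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bapst, Coja-Oghlan, Hetterich, Raßmann and Vilenchik proved that, for large $k$, the condensation transition in random graph $k$-colouring occurs exactly where the frozen fixed point of Belief Propagation predicts. We give a short, self-contained proof of their theorem at full strength. It uses no sharp threshold theorem, no earlier second moment estimate, no core, no interpolation and no positive-temperature model.

## 1. Introduction

### The theorem

Let $Z(G)$ be the number of proper $k$-colourings of $G$, and let
$$\Phi(d)=\lim_{n\to\infty}\mathbb E\big[Z(G(n,d/n))^{1/n}\big]$$
when the limit exists. A point $d>0$ is *smooth* if $\Phi$ exists and is analytic near $d$. Otherwise a *phase transition* occurs at $d$. Put
$$\ell=\ln k,\qquad \lambda=\frac d{k-1},\qquad a(d)=\ell+\frac d2\ln(1-1/k),\qquad d_-=(2k-1)\ell-2,\qquad d_+=d_-+1 .$$

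Let $\Omega$ be the simplex of probability distributions on $[k]$. Its vertices $\delta_1,\dots,\delta_k$ are called *hard*. For $\mu_1,\dots,\mu_\gamma\in\Omega$ let
$$z[\mu_1,\dots,\mu_\gamma]=\sum_{c\in[k]}\prod_j(1-\mu_j(c)),\qquad \mathcal B[\mu_1,\dots,\mu_\gamma](c)=\frac{\prod_j(1-\mu_j(c))}{z[\mu_1,\dots,\mu_\gamma]},$$
with $\mathcal B$ uniform if $z=0$. For a probability measure $\pi$ on $\Omega$ with mean $\bar\pi$, let
$$\mathcal F\pi=\sum_{\gamma\ge0}\frac{e^{-d}d^\gamma}{\gamma!\,\sum_c(1-\bar\pi(c))^\gamma}\int z[\mu_1,\dots,\mu_\gamma]\,\delta_{\mathcal B[\mu_1,\dots,\mu_\gamma]}\,d\pi^{\otimes\gamma}.$$
(The factor $d^\gamma$ is misprinted as $\gamma^d$ in the preprint of [1].)

Call $\pi$ *frozen* if the hard points have total mass at least $2/3$, and *centred* if $\bar\pi$ is uniform. We will see that every fixed point of $\mathcal F$ is centred. For centred $\pi$, the measures $d\pi_i(\mu)=k\mu(i)\,d\pi(\mu)$ are probability measures. An *$i$-sample* consists of $\mathrm{Po}(\lambda)$ draws from $\pi_j$ for each $j\ne i$, all independent. The Bethe functional of [1] is
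$$\phi(\pi)=\mathbb E\ln z[i\text{-sample}]-\frac d2\,\mathbb E\ln\big(1-\langle\mu,\mu'\rangle\big),$$
where $(i,j)$ is a uniform pair of distinct colours and $(\mu,\mu')\sim\pi_i\otimes\pi_j$.

**Theorem 1** ([1, Theorem 2.1]). *There is $k_0$ such that the following holds for $k\ge k_0$. For every $d\ge d_-$, the map $\mathcal F$ has exactly one frozen fixed point $\pi^*=\pi^*_d$. The function $\Sigma(d)=a(d)-\phi(\pi_d^*)$ has a unique zero $d_c$ in $[d_-,d_+]$. Moreover:*

1. *every $0<d<d_c$ is smooth, and $\Phi(d)=e^{a(d)}=k(1-1/k)^{d/2}$;*
2. *a phase transition occurs at $d_c$;*
3. *for every $d>d_c$, $\ \limsup_n\mathbb E[Z(G(n,d/n))^{1/n}]<e^{a(d)}$.*

### Previous work

The theorem was predicted in [13, 18]. Achlioptas and Naor [3] carried out the second moment method for $d<2(k-1)\ln(k-1)$. Coja-Oghlan and Vilenchik [8] extended it to $(2k-1)\ell-2\ln2-o_k(1)$. The proof in [1] imports the second moment, separability and core results of [8], and a sharp threshold theorem from [2] that rests on Friedgut's theorem [11]. It then analyses two Warning Propagation processes on the planted graph.

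Coja-Oghlan, Krzakala, Perkins and Zdeborová [7] later located the threshold for all $k\ge3$, using interpolation and the Aizenman–Sims–Starr scheme; see also [6]. Their formula is a supremum over all centred $\pi$. It does not identify the maximiser, so it does not by itself give Theorem 1. I know of no proof of Theorem 1 as stated other than [1].

### What is new

The theorem is not new; the proof is. As in [1, 9], we compare the cluster of a planted colouring with the first moment. The three heavy ingredients of that approach are each replaced by a short argument.

* **Cluster size (§4).** One union bound over stopping sets, together with exchangeability, replaces the core, both Warning Propagation processes and the estimate of component sizes in the random graph.
* **Overlap optimisation (§6).** Three inequalities for a single row replace the local variation analysis of the Birkhoff polytope in [8]. Separability is not needed.
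* **Sharp threshold (§7).** An elementary repair argument turns polynomially small probability into high probability. This removes Friedgut's theorem and lets us ignore all polynomial factors.

Several ideas are borrowed. The tree of colour lists and the symmetry arguments in §3 come from [1, 18], and the broadcast interpretation of $\mathcal F$ from [16]. Planting is from [2], and its use for upper bounds from [9, 1]. Stopping sets come from coding theory [10]. Section 7 combines Łuczak's concentrate-and-repair strategy [14], the passage to a spread link [4], and constraint replacement as in [17] (see [12]), one of the two recent proofs [5, 17] of the satisfiability conjecture.

### Tools and conventions

We use only textbook facts. These include Poisson splitting, the Mecke formula, the Galton–Watson limit of breadth-first search in a sparse random graph, and the following two inequalities.

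* **Gibbs.** The entropy of a probability vector $p$ satisfies $H(p)\le-\sum_jp_j\ln w_j$ whenever $w\ge0$ and $\sum_j w_j\le1$.
* **McDiarmid [15].** If $Y$ is a function of $m$ independent variables, and changing one of them changes $Y$ by at most $1$, then $\mathbb P(|Y-\mathbb EY|\ge x)\le2e^{-2x^2/m}$.

Throughout, $k$ is large, and "whp" means with probability tending to $1$ as $n\to\infty$. In estimates not involving $n$, implied constants are absolute. In §§2–6 we assume $d\ge d_-$, so that $\lambda>2\ell$.

Let $m=\lceil dn/2\rceil$. Let $G_m$ be the multigraph formed by $m$ independent uniform edges of the complete graph on $[n]$. Taking a Poisson number of edges instead, with a suitable mean $dn/2+O(1)$, and merging parallel edges gives $G(n,d/n)$. For $\sigma\in[k]^n$, the *planted graph* $G_m^\sigma$ is $G_m$ conditioned on $\sigma$ being proper. Its edges are independent uniform bichromatic pairs.

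## 2. A tree with colour lists

Let $f(x)=(1-e^{-\lambda x})^{k-1}$. On $[2/3,1]$ we have
$$1-k^{-1/3}\le f\le1,\qquad 0\le f'\le k\lambda e^{-2\lambda/3}\le 2\ell k^{-1/3}\le\tfrac12 .$$
So $f$ is a contraction of this interval, with a unique fixed point $q\ge1-k^{-1/3}$. Put $\xi=e^{-\lambda q}$. Then $k\lambda\xi\le2\ell k^{-1/3}$.

Let $T$ be the following random coloured tree. Its root $o$ has a uniform colour $\sigma_o$. Each vertex $x$ has $\mathrm{Po}(\lambda)$ children of each colour $j\ne\sigma_x$. Write $T_x$ for the subtree rooted at $x$.

Cut $T$ off at depth $t$, and let $P$ be a set of vertices of depth $t$. Let $L^P(x)$ be the set of colours that $x$ takes in proper colourings of the truncated $T_x$ that agree with $\sigma$ on $P$. Then $\sigma_x\in L^P(x)$, and for $x$ of depth less than $t$,
$$L^P(x)=[k]\setminus\{\sigma_y:\ y\text{ is a child of }x,\ |L^P(y)|=1\}.\tag{1}$$
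Write $L^t$ when $P$ is the whole level. These lists increase with $t$, and their limit $L$ also satisfies (1). Call $x$ *frozen* if $|L(x)|=1$, and *free* otherwise.

A subset is *$\alpha$-random* if it contains each element independently with probability $\alpha$. Let $P$ be $\alpha$-random with $\alpha\ge2/3$. By (1), a vertex $x$ of depth $j$ and any colour satisfies
$$\mathbb P(|L^P(x)|=1)=f^{\circ(t-j)}(\alpha)\to q\qquad(t\to\infty).\tag{2}$$
Taking $\alpha=1$ shows that a vertex is frozen with probability $q$. Hence, given $\sigma_x=i$, each other colour lies in $L(x)$ independently with probability $\xi$. For $A\ni i$, the probability that $L(x)=A$ is therefore
$$w_A=\xi^{|A|-1}(1-\xi)^{k-|A|}.$$
Since $|L(o)|-1\sim\mathrm{Bin}(k-1,\xi)$,
$$\theta:=\lambda\,\mathbb E\big[|L(o)|^2;\ o\text{ free}\big]\le8k\lambda\xi\le\tfrac12 .$$

If $o$ is frozen, put $K=\{o\}$. Otherwise let $K$ be the component of $o$ after deleting all edges whose ends have disjoint lists. In that case every vertex of $K$ is free, by (1). Let $Z(K)$ count the proper colourings of $K$ from the lists $L$, and define
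$$W(K)=\sum_{x\in K}|L(x)|,\qquad s(d)=\mathbb E\,\frac{\ln Z(K)}{|K|}\in[0,\ell].$$

The list $L(x)$ depends only on the frozen children of $x$, and these are independent of the free children. So $K$ is a branching process with types $(\sigma_x,L(x))$. A free vertex of type $(i,A)$ has $\mathrm{Po}(\lambda w_B)$ children in $K$ of each type $(j,B)$ with $j\in B\setminus\{i\}$, $|B|\ge2$ and $A\cap B\neq\emptyset$. Summing over these types,
$$\sum_{(j,B)}\lambda w_B|B|\le\sum_{c\in A}\ \sum_{B\ni c,\,|B|\ge2}\lambda w_B|B|^2=\theta|A|.\tag{3}$$

**Lemma 2.** *We have $\mathbb E[W(K)\mid L(o)]\le2|L(o)|$, so $K$ is almost surely finite. Let $P$ be $\alpha$-random with $\alpha\ge2/3$. With probability tending to $1$ as $t\to\infty$, all vertices of $K$ and all their children in $T$ have depth less than $t$ and satisfy $L^P=L^t=L$.*

*Proof.* The first claim follows by summing (3) over generations. Next, $L^t\subseteq L^P$ and $L^t\subseteq L$. By (2), the probabilities that these three lists are singletons all tend to $q$. So, with probability tending to $1$, the three systems of lists have the same singletons down to any fixed depth $R+1$. By (1) they then agree down to depth $R$. Finally, $K$ is finite. ∎

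## 3. The frozen fixed point

Let $\mu_o\in\Omega$ be the distribution of the root colour in a uniform list colouring of $K$. Define $\mu_x$ from $T_x$ in the same way. The support of $\mu_x$ is $L(x)$, because a tree with lists of size at least two can be coloured greedily from any root colour.

For free $x$ and $c\in L(x)$, the probability $\mu_x(c)$ is proportional to $\prod_y(1-\mu_y(c))$, taken over the children whose lists meet $L(x)$. Including the other children does not change this product on $L(x)$, and makes it vanish elsewhere. Thus
$$\mu_x=\mathcal B[\mu_y: y\text{ a child of }x].\tag{4}$$
By (1), this also holds for frozen $x$.

**Proposition 3.** *The law $\pi^*$ of $\mu_o$ is the unique frozen fixed point of $\mathcal F$. Moreover, $\pi_i^*$ is the law of $\mu_o$ given $\sigma_o=i$.*

*Proof.* For centred $\pi$ we have
$$\frac{1-\mu(i)}{1-1/k}\,d\pi(\mu)=\frac1{k-1}\sum_{j\ne i}d\pi_j(\mu).$$
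Substituting this into the definition of $\mathcal F$ shows that $\mathcal F\pi$ is centred and that
$$(\mathcal F\pi)_i\ \text{ is the law of }\ \mathcal B[i\text{-sample}].\tag{5}$$

*Convergence.* Suppose that $\pi$ is centred and $\pi_i(\{\delta_i\})=\alpha\ge2/3$ for all $i$. Give each vertex $x$ of depth $t$ an independent message $\eta_x\sim\pi_{\sigma_x}$, and propagate the messages to the root using $\mathcal B$. By (5), $\eta_o$ has law $(\mathcal F^t\pi)_i$ given $\sigma_o=i$.

The set $P$ of depth-$t$ vertices with hard messages is $\alpha$-random, and a hard message at $x$ equals $\delta_{\sigma_x}$. By (1) and induction, $\eta_x$ has support $L^P(x)$ at all smaller depths. On the event of Lemma 2, induction from the leaves of $K$ therefore gives $\eta_x=\mu_x$ throughout $K$. So $(\mathcal F^t\pi)_i$ converges in total variation to the law of $\mu_o$ given $\sigma_o=i$. Averaging over $i$ gives $\mathcal F^t\pi\to\pi^*$.

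*Existence.* Apply this to the uniform measure on the hard points. It follows that $\pi^*$ is centred and that $\pi^*_i$ is the stated conditional law. By (4) and (5), $\pi^*$ is a fixed point. Its hard mass is $q\ge2/3$.

*Uniqueness.* Let $\pi$ be a fixed point. Taking means in $\pi=\mathcal F\pi$ shows that all the numbers $\bar\pi(c)$ solve one equation $x=\sum_\gamma C_\gamma(1-x)^\gamma$ with $C_\gamma\geq0$. The right side is nonincreasing in $x$, so $\pi$ is centred.

By (5), the numbers $\alpha_i=\pi_i(\{\delta_i\})$ satisfy $\alpha_i=\prod_{j\ne i}(1-e^{-\lambda\alpha_j})$. So $\alpha_i(1-e^{-\lambda\alpha_i})$ does not depend on $i$. This expression is strictly increasing in $\alpha_i$, so the $\alpha_i$ are equal. Their common value is the hard mass of $\pi$. If $\pi$ is frozen, then $\pi=\mathcal F^t\pi\to\pi^*$. ∎

## 4. The planted cluster

Let $n=k\nu$, and fix an *equitable* $\sigma\in[k]^n$, meaning that its colour classes $V_1,\dots,V_k$ all have size $\nu$. Write $\|S\|=\max_i|S\cap V_i|/\nu$. The *cluster* $\mathcal C$ is the set of proper colourings $\tau$ of $G_m^\sigma$ with $\|\{v:\tau_v\ne\sigma_v\}\|\le0.1$.

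Call a vertex set $S$ a *stopping set* of a graph if every $v\in S$ has a colour $j\ne\sigma_v$ such that $v$ has no neighbour in $V_j\setminus S$. A union of stopping sets is a stopping set. If $\tau$ is proper, then $\{v:\tau_v\ne\sigma_v\}$ is a stopping set: take $j=\tau_v$.

**Lemma 4.** *Let $|I|=O(1)$, and let $G'$ be a graph on $[n]\setminus I$ formed by $m-O(1)$ independent uniform bichromatic pairs. Let $U$ be the union of all its stopping sets with $\|S\|\le0.1$. Then $\|U\|\le0.1$ whp.*

*Proof.* Form the union one set at a time. It then suffices to exclude stopping sets with $0.1<\|S\|\le0.2$. We may make the number of edges Poisson with the same mean, since conditioning on that number costs only a factor $O(\sqrt n)$.

Fix such an $S$, and put $s_j=|S\cap V_j|/\nu\le0.2$. The stopping conditions for different $v\in S$ involve disjoint sets of pairs, so they are independent. Since $\lambda>2\ell$, convexity shows that each has probability at most
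$$\sum_jk^{-2(1-s_j)}\le k^{-2}\sum_j(1+5k^{0.4}s_j)=\frac1k+5k^{-0.6}\frac{|S|}n=:p\le2k^{-0.6}.$$
Consider the sets with $x>0.1\nu$ vertices in some class and $y$ vertices outside it. We have
$$\binom nyp^y\le\frac{(np)^y}{y!}\le2^{-y}e^{2np}\le2^xe^{2\nu},$$
because $\exp(10k^{-0.6})\le2$. So the expected number of these sets that are stopping sets is at most
$$k\,2^\nu p^x\cdot2^xe^{2\nu}\le k\big[15\,(4k^{-0.6})^{0.1}\big]^\nu\le ke^{-\nu}.$$
Sum over $x$ and $y$. ∎

**Proposition 5.** *We have $\frac1n\mathbb E\ln|\mathcal C|\to s(d)$. Also, the law of the rooted tree $K$, with its lists, is unchanged if the root is moved to a uniform vertex of $K$.*

*Proof.* Give each vertex the list $\Gamma(v)=\{\tau_v:\tau\in\mathcal C\}$. Delete the edges whose ends have disjoint lists, and let $K_v$ be the component of $v$. By Lemma 4 with $I=\emptyset$, whp at least $0.9\nu$ vertices in each class have $\Gamma(v)=\{\sigma_v\}$. In that case $\mathcal C$ is exactly the set of proper colourings from the lists $\Gamma$, so
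$$\ln|\mathcal C|=\sum_v\frac{\ln Z(K_v)}{|K_v|}.$$
A uniform vertex $v$ is uniform within its component. Both claims therefore follow once we show that $(K_v,v)$ converges in distribution to $(K,o)$.

Fix $t$, let $I$ be the set of vertices at distance less than $t$ from $v$, and reveal the edges meeting $I$. The revealed coloured graph can be coupled to equal the first $t$ generations of $T$ whp. Given what was revealed, the remaining edges form a graph $G'$ as in Lemma 4. Every $\tau\in\mathcal C$ is proper on $G'$, so it agrees with $\sigma$ outside $I\cup U$.

The law of $U$ is invariant under colour-preserving permutations of $[n]\setminus I$. Given their sizes, the sets $U\cap V_i$ are thus independent uniform subsets of the sets $V_i\setminus I$. These sizes are at most $0.1\nu$ whp. We can therefore couple a $\frac23$-random set $P$ of depth-$t$ vertices so that $P\cap U=\emptyset$ whp. Then $\Gamma(x)\subseteq L^P(x)$ throughout the revealed tree.

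Conversely, take a proper colouring of the revealed tree that agrees with $\sigma$ at depth $t$. Extending it by $\sigma$ gives a member of $\mathcal C$. If all strict ancestors of $x$ have $|L^t|\ge2$, then any colour in $L^t(x)$ extends greedily towards the root to such a colouring. So $L^t(x)\subseteq\Gamma(x)$ for these $x$.

Now assume the event of Lemma 2. If $o$ is free, the two inclusions give $\Gamma=L$ on $K$ and its children, so $K_v=K$. If $o$ is frozen, then $\Gamma(v)=\{\sigma_v\}$. No neighbour of $v$ has that colour in its list, so again $K_v=K$. Let $n\to\infty$ and then $t\to\infty$. ∎

## 5. The function $\Sigma$

**Proposition 6.** $\phi(\pi^*)=s(d)$.

*Proof.* For a child $y$ of $o$, let $\mu_{o\to y}$ be $\mu_o$ computed in $T\setminus T_y$. Put
$$z_o=z[\mu_y:y\text{ a child of }o],\qquad z_{oy}=1-\langle\mu_{o\to y},\mu_y\rangle.$$
The Mecke formula gives $\mathbb E\sum_yg(\mu_{o\to y},\mu_y)=d\,\mathbb Eg(\mu,\mu')$ for $g\ge0$, where $(\mu,\mu')$ is the exchangeable pair in the definition of $\phi(\pi^*)$. Hence
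$$\phi(\pi^*)=\mathbb E\Big[\ln z_o-\frac12\sum_y\ln z_{oy}\Big].\tag{6}$$
All terms are integrable. Indeed, $k\ge z_o\ge\prod_y\mu_y(\sigma_y)$ and $1\ge z_{oy}\ge\mu_{o\to y}(\sigma_o)\mu_y(\sigma_y)$, while Proposition 3 gives $\mathbb E[-\ln\mu_o(\sigma_o)]=\mathbb EH(\mu_o)\le\ell$.

*The hard terms cancel.* If $\mu_{o\to y}$ is hard, then $o$ is frozen and $z_{oy}=1-\mu_y(\sigma_o)$. If $o$ is frozen, then $z_o=\prod_y(1-\mu_y(\sigma_o))$. A factor of this product differs from $1$ only if $y$ is free, and then $\mu_{o\to y}$ is hard. Therefore
$$\mathbb E[\ln z_o;\ o\text{ frozen}]=\mathbb E\sum_{y:\ \mu_{o\to y}\text{ hard}}\ln z_{oy}=\frac12\,\mathbb E\sum_{y:\ \mu_{o\to y}\text{ or }\mu_y\text{ hard}}\ln z_{oy}.$$
The last step uses exchangeability and the fact that $z_{oy}=1$ when both messages are hard.

*The other terms depend only on $K$.* If neither message is hard, then $o$ and $y$ are free, and $z_{oy}=1$ unless $y\in K$. For an edge $xy$ of $K$, let $Z_{x\to y}$ count the list colourings of the component of $x$ in $K-xy$. After the cancellation, (6) reads $\phi(\pi^*)=\mathbb E\,b(K,o)$, where
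$$b(K,x)=\ln\frac{Z(K)}{\prod_{y\sim x}Z_{y\to x}}-\frac12\sum_{y\sim x}\ln\frac{Z(K)}{Z_{x\to y}Z_{y\to x}}$$
and $y$ ranges over the neighbours of $x$ in $K$. (If $o$ is frozen, then $b(K,o)=0$.) Since $K$ has $|K|-1$ edges, $\sum_{x\in K}b(K,x)=\ln Z(K)$. Now average over the root, using Proposition 5. ∎

**Proposition 7.** *The function $\Sigma=a-s$ is continuous and strictly decreasing on $[d_-,d_+]$, and $\Sigma(d_-)>0>\Sigma(d_+)$. Also $a>0$ on this interval.*

*Proof.* Dots denote derivatives in $\lambda$. Implicit differentiation shows that $\lambda q$ has derivative $q/(1-f'(q))\in[0,2]$. It follows that $|\dot w_A|\le2|A|w_A$.

The probability that $K$ is a given finite typed tree $\mathsf K$ with a free root has the form
$$p_{\mathsf K}=C_{\mathsf K}\,\lambda^{|\mathsf K|-1}\prod_{x\in\mathsf K}w_{L(x)}e^{-\Lambda_x}.$$
Here $C_{\mathsf K}$ does not depend on $\lambda$, and $\Lambda_x=\sum_{(j,B)}\lambda w_B$ is the total offspring rate of $x$. By (3), $|\dot\Lambda_x|\le3\theta|L(x)|$. Hence $|\dot p_{\mathsf K}|\le5W(\mathsf K)p_{\mathsf K}$, and Lemma 2 gives
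$$\sum_{\mathsf K}|\dot p_{\mathsf K}|\frac{\ln Z(\mathsf K)}{|\mathsf K|}\le10\ell\,\mathbb E[|L(o)|;\ o\text{ free}]\le20\ell k\xi=o_k(1).$$
Integrating, $s$ is Lipschitz in $d=(k-1)\lambda$ with constant $o_k(1)/k$. Since $a'\le-1/(2k)$, the function $\Sigma$ is continuous and strictly decreasing.

Now let $d=(2k-1)\ell-c$ with $1\le c\le2$. Taylor expansion gives $a(d)=(c/2+o_k(1))/k$. Also $\lambda q=2\ell+o_k(1)$, so $\xi=(1+o_k(1))k^{-2}$. Thus $|L(o)|=2$ with probability $(1+o_k(1))/k$, and $|L(o)|\ge3$ with probability $O(k^{-2})$. Given $|L(o)|=2$, (3) shows that $K=\{o\}$ except with probability $O(\ell/k)$. Therefore $s(d)=(\ln2+o_k(1))/k$, and
$$\Sigma(d)=\frac{c/2-\ln2+o_k(1)}k .$$
This is positive at $c=2$ and negative at $c=1$. ∎

## 6. Colourings outside the cluster

In this section $d\in[d_-,d_+]$. For a doubly stochastic $k\times k$ matrix $\rho$ with rows $\rho_i$, put
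$$F(\rho)=\sum_iH(\rho_i)+\frac{dk}2\ln\Big(1-\frac{\sum_i(1-\|\rho_i\|_2^2)}{k(k-1)}\Big).$$
Call a row *heavy* if it has an entry of at least $0.9$, and *light* otherwise.

**Lemma 8.** *If $\rho$ has a light row, then $F(\rho)\le k\,a(d)$.*

*Proof.* Suppose there are $r\ge1$ light rows and $h=k-r$ heavy rows. The large entries of the heavy rows occupy a set $A$ of $h$ distinct columns. Let $B$ be the other $r$ columns. By double stochasticity, the total mass $\eta$ of the light rows in $A$ equals the total mass of the heavy rows in $B$. In particular, $\eta\le0.1h$.

Let $u$ be the uniform vector. For a row $p$, put
$$D(p)=\ell-H(p),\qquad g(p)=D(p)-\ell\|p\|_2^2 .$$
Let $D_*$ be the sum of $D$ over the light rows, and let $\kappa=\frac{dk}{2(k-1)^2}\in[\ell,\ell+3\ell/k]$.

*Light rows.* Let $\psi(x)=x\ln x-x+1$. The ratio $\psi(x)/(x-1)^2=\int_0^1\frac{1-t}{1+t(x-1)}\,dt$ is decreasing in $x$. Comparing with $x=0.9k$ shows that a light row satisfies
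$$D(p)=\frac1k\sum_j\psi(kp_j)\ge\frac{\ell-2}{0.9}\|p-u\|_2^2.$$
Consequently
$$D(p)-\kappa\|p-u\|_2^2\ge D(p)/20,\qquad\text{and hence}\qquad g(p)\ge D(p)/20-\ell/k.\tag{7}$$
Next apply Gibbs' inequality with weights proportional to $e^{-t}$ on $A$ and to $1$ on $B$. Summing over the light rows gives, for every $t\ge0$,
$$D_*+t\eta\ge-r\ln\frac{r+he^{-t}}k.\tag{8}$$

*Heavy rows.* Let the large entry of $p$ be $1-\varepsilon$. Apply Gibbs' inequality with weight $1-\varepsilon$ on that entry, $\varepsilon/(2r)$ on each entry in $B$, and $\varepsilon/(2k)$ elsewhere. This gives
$$H(p)\le\varepsilon\ln(2ek/\varepsilon)-p(B)\ln(k/r).$$
Since $1-\|p\|_2^2\ge2\varepsilon(1-\varepsilon)$, we get
$$g(p)-p(B)\ln\frac kr\ge\varepsilon\Big(\ln\frac{k\varepsilon}{2e}-2\varepsilon\ell\Big)\ge-\frac{15}k.\tag{9}$$
For the last step, the bracket is positive when $1/\ell\le\varepsilon\le0.1$. When $\varepsilon\le1/\ell$, the middle expression is at least $\varepsilon\ln(k\varepsilon/(2e^3))\ge-2e^2/k$.

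*Case $r\le k/2$.* Since $\ln(1-x)\le-x$ and $\lambda>2\ell$, we have $F\le-\sum_ig(\rho_i)$. Use (7) and (9), and then (8) with $t=20\ln(k/r)$. As $x+x^{20}\le\sqrt x$ for $0\le x\le1/2$,
$$-F\ge\frac{D_*}{20}+\eta\ln\frac kr-15-\frac{r\ell}k\ge\frac r{40}\ln\frac kr-15-\frac{r\ell}k .$$
This is positive for large $k$, because $r\ln(k/r)\ge\max(\ell,r\ln2)$. So $F<0<ka(d)$.

*Case $r>k/2$.* The argument of the logarithm in $F$ equals
$$\Big(1-\frac1k\Big)\Big(1+\frac{\sum_i\|\rho_i-u\|_2^2}{(k-1)^2}\Big).$$
Hence $ka(d)-F\ge\sum_i\big(D(\rho_i)-\kappa\|\rho_i-u\|_2^2\big)$. By (9), each heavy row contributes at least $-(15+3\ell)/k$. Taking $t=1$ in (8) gives
$$D_*\ge(1-1/e)rh/k-0.1h\ge0.2h.$$
So by (7) the light rows contribute at least $h/100$ in total, and the sum is nonnegative. ∎

Let $Z_{\rm eq}$ count the equitable proper colourings.

**Corollary 9.** *For equitable $\sigma$, whp $Z_{\rm eq}(G_m^\sigma)\le k!\,|\mathcal C|+n^{k^2+1}e^{a(d)n}$.*

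*Proof.* An equitable $\tau$ has the doubly stochastic overlap matrix $\rho_{ij}=|V_i\cap\tau^{-1}(j)|/\nu$. If $\tau$ is proper and all rows are heavy, then permuting the colours of $\tau$ gives a member of $\mathcal C$.

At most $\exp(\nu\sum_iH(\rho_i))$ maps have overlap $\rho$. Under any of them, a planted edge is monochromatic with probability $\sum_i(1-\|\rho_i\|_2^2)/(k(k-1))$. So the expected number of proper ones is at most $e^{\nu F(\rho)}$. There are at most $n^{k^2}$ overlap matrices. Apply Lemma 8 and Markov's inequality. ∎

## 7. From small probability to high probability

The next lemma says that a set of colourings which can survive a few random edges almost always extends to a new random vertex.

**Lemma 10.** *Fix $k>200$ and $d>0$, and let $n$ be large. Let $N\subseteq[n]$ be $p$-random with $p=d/n$, and let $H=G(n,n^{-7/4})$. For every $S\subseteq[k]^n$, at least one of the following events has probability at most $n^{-2}$:*

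* *(a) every $\tau\in S$ uses all $k$ colours on $N$;*
* *(b) some $\tau\in S$ is a proper colouring of $H$.*

*Proof.* Call a vertex set *full* if every $\tau\in S$ uses all $k$ colours on it. Put $g(J)=\mathbb P(N\cup J\text{ is full})$, and suppose that $g(\emptyset)>n^{-2}$. All estimates below are uniform in $S$.

*Step 1: a bounded set together with a few random vertices is full.* Put $r=n^{0.01}$, and choose $J$ to maximise $g(J)r^{-|J|}$. Then $1\ge g(J)\ge n^{-2}r^{|J|}$, so $|J|\le200<k$.

Let $A,A'$ be independent copies of $N$, each conditioned on its union with $J$ being full. By maximality, every set $I$ satisfies
$$\mathbb P(I\subseteq A')=p^{|I|}g(J\cup I)/g(J)\le(pr)^{|I|}.$$
Let $R\subseteq[n]$ be $p_1$-random with $p_1=n^{-0.98}$, and put $X=\mathbb E_A\big[p_1^{-|A|}\mathbf 1\{A\subseteq R\}\big]$. Then $\mathbb EX=1$. With $\eta=pr/p_1=dn^{-0.01}$,
$$\mathbb EX^2=\mathbb E\,p_1^{-|A\cap A'|}\le\mathbb E\sum_{I\subseteq A}p_1^{-|I|}\,\mathbb P(I\subseteq A')\le\mathbb E(1+\eta)^{|A|}.$$
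By Jensen's inequality this is at most $(\mathbb Ee^{|A|})^\eta\le(n^2e^{2d})^\eta=1+o(1)$. So $X>0$ whp, and then $R\cup J$ is full.

Since $\mathbb E|R|=n^{0.02}$, it follows that $J\cup\{v_1,\dots,v_h\}$ is full whp, where $h=\lceil n^{0.03}\rceil$ and the $v_i$ are independent uniform vertices.

*Step 2: replace the random vertices by random edges.* Since $|J|<k$, the sets $S_c=\{\tau\in S:c\notin\tau(J)\}$, for $c\in[k]$, cover $S$. Fix $c$. By Step 1, whp no $\tau\in S_c$ satisfies all $h$ constraints "$\tau_{v_i}\ne c$". Replace these constraints, one at a time, by "$\tau$ is proper on $H_i$", where the $H_i$ are independent copies of $G(n,n^{-1.9})$.

Each replacement lowers the probability that no map survives by at most $n^{-0.04}$. To see this, condition on all the other constraints, and let $S'\subseteq S_c$ be the set of maps satisfying them. We may assume $S'\ne\emptyset$. Let $Q$ be the set of vertices that have colour $c$ under every map in $S'$. The old constraint eliminates all of $S'$ with probability $|Q|/n$, so the claim is trivial if $|Q|\le n^{0.96}$. Otherwise $H_i$ has an edge inside $Q$ with probability at least $1-\exp(-n^{0.02}/3)$, and such an edge eliminates all of $S'$.

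Since $hn^{-0.04}=o(1)$, with probability at least $1/2$ no map in $S_c$ is proper on $H_1\cup\dots\cup H_h$. The graph $H$ can be coupled to contain $\lceil n^{0.1}\rceil$ independent copies of this union. Hence (b) has probability at most $k2^{-n^{0.1}}\le n^{-2}$. ∎

**Proposition 11.** *Let $0<d_1<d$ and $0<b_1<b$. If $\mathbb P(Z(G_m)\ge e^{bn})\ge n^{-O(1)}$ along a sequence of $n$, then $Z(G(n,d_1/n))\ge e^{b_1n}$ whp along that sequence.*

*Proof.* Let $\mathcal S\subseteq[k]^n$ be $(ne^{-bn})$-random. Let $Y(G)$ be the least number of monochromatic edges of $G$ under a map in $\mathcal S$. Edges are counted with multiplicity throughout this proof.

A fixed graph with $Z\ge e^{bn}$ has $Y=0$ except with probability at most $e^{-n}$. By Markov's inequality, whp $\mathcal S$ is such that $\mathbb P(Y(G_m)=0\mid\mathcal S)\ge n^{-O(1)}$. Fix such an $\mathcal S$. McDiarmid's inequality gives first $\mathbb EY(G_m)=O(\sqrt{n\ln n})$, and then $Y(G_m)\le t:=\lceil n^{2/3}\rceil$ whp.

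Let $G^0=G(n,d_1/n)$. For $1\le j\le t$, obtain $G^j$ from $G^{j-1}$ by adding an independent copy $H^j$ of $G(n,n^{-7/4})$. Since $tn^{-7/4}=o(1/n)$, we can couple so that $G^t\subseteq G_m$ whp. Define the event
$$\mathcal A_j:\quad\text{some map within Hamming distance $t-j$ of $\mathcal S$ has at most $j$ monochromatic edges in $G^j$.}$$
Then $\mathcal A_t$ holds whp. We claim that $\mathbb P(\mathcal A_j\setminus\mathcal A_{j-1})\le1/n$.

For a vertex $v$, let $S_v$ be the set of maps within distance $t-j$ of $\mathcal S$ that have at most $j-1$ monochromatic edges in $G^{j-1}-v$. Suppose that $\tau$ witnesses $\mathcal A_j$ and that $\mathcal A_{j-1}$ fails. Then $\tau$ has exactly $j$ monochromatic edges in $G^{j-1}$ and none in $H^j$. Let $v$ be an end of one of these edges. Then:

* (a) every map in $S_v$ uses all colours on the neighbourhood of $v$ in $G^{j-1}$, since otherwise recolouring $v$ would give a witness for $\mathcal A_{j-1}$;
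* (b) some map in $S_v$, namely $\tau$, is proper on $H^j$.

For fixed $v$, condition on $G^{j-1}-v$. This determines $S_v$ and makes (a) and (b) independent. The neighbourhood of $v$ can be coupled to lie in a $(d/n)$-random set. By Lemma 10, (a) and (b) hold together with probability at most $n^{-2}$. Summing over $v$ proves the claim.

Since $t/n\to0$, the event $\mathcal A_0$ holds whp. That is, $G^0$ has a proper colouring within distance $t$ of $\mathcal S$. But for a fixed graph with $Z<e^{b_1n}$, the probability of this event over the choice of $\mathcal S$ is at most $e^{b_1n}(kn)^t\,ne^{-bn}=o(1)$. As $G^0$ and $\mathcal S$ are independent, $Z(G^0)\ge e^{b_1n}$ whp. ∎

## 8. Proof of Theorem 1

Propositions 3, 6 and 7 give the unique frozen fixed point and the unique zero $d_c\in(d_-,d_+)$. It remains to prove statements 1–3. Let $\underline\Phi(d)$ and $\overline\Phi(d)$ be the lower and upper limits of $\mathbb E[Z(G(n,d/n))^{1/n}]$.

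Under any map in $[k]^n$, a uniform edge is bichromatic with probability at most $\beta=(1-1/k)\frac n{n-1}$, with equality for equitable maps. By Jensen's inequality, adding $j$ uniform edges to any graph multiplies $Z^{1/n}$ by at most $\beta^{j/n}$ in expectation. Hence
$$e^{-a}\,\underline\Phi\ \text{ and }\ e^{-a}\,\overline\Phi\ \text{ are nonincreasing on $[0,\infty)$ and equal $1$ at $0$.}\tag{10}$$

We prove two claims.

* **(A)** If $d_-\le d<d_c$, then $\underline\Phi(d_1)\ge e^{a(d)}$ for all $0<d_1<d$.
* **(B)** If $d_c<d\le d_+$, then there is $\varepsilon>0$ such that $\overline\Phi(d_1)\le e^{a(d)-\varepsilon}$ for all $d_1>d$.

In both claims we may assume that $k$ divides $n$. Indeed, adding a vertex multiplies $Z$ by at most $k$, so we can round $n$ up in (A) and down in (B). The strict inequality between $d_1$ and $d$ absorbs the change in edge probability. Write $a=a(d)$ and $s=s(d)$.

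**Proof of (A).** Here $0\le s<a$. Let $\sigma$ be equitable. By Proposition 5 and Markov's inequality, $|\mathcal C|\le e^{an}$ with probability bounded away from $0$.

Put $M=\mathbb EZ_{\rm eq}(G_m)$, so that $M\ge n^{-O(1)}e^{an}$. By Corollary 9 there are constants $c,C>0$ such that $\mathbb P(Z_{\rm eq}(G_m^\sigma)\le n^CM)\ge c$. Multiply by $\mathbb P(\sigma\text{ is proper on }G_m)$ and sum over equitable $\sigma$. In $G_m$ this gives
$$cM\le\mathbb E\big[Z_{\rm eq};\ Z_{\rm eq}\le n^CM\big]\le\frac{cM}2+n^CM\;\mathbb P\Big(Z_{\rm eq}\ge\frac{cM}2\Big).$$
So $\mathbb P(Z(G_m)\ge e^{bn})\ge n^{-O(1)}$ for every $b<a$. Proposition 11 now gives (A).

**Proof of (B).** Here $a<s$. Fix $b\in(a,s)$. Let $Y(G)$ be the least number of edges whose deletion leaves at least $e^{bn}$ proper colourings. Changing one edge changes $Y$ by at most $1$. For a small enough constant $\delta>0$,
$$\mathbb P(Y(G_m)\le\delta n)\le\binom m{\lfloor\delta n\rfloor}k^n\beta^{m-\lfloor\delta n\rfloor}e^{-bn}=o(1).\tag{11}$$

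Let $\sigma$ be equitable. Since $\frac1n\ln|\mathcal C|\le\ell$, Proposition 5 shows that $Y(G_m^\sigma)=0$ with probability bounded away from $0$. By McDiarmid's inequality, $\mathbb EY(G_m^\sigma)=O(\sqrt n)$.

Suppose that $\tau$ is within Hamming distance $\eta n$ of an equitable $\sigma$. Couple $G_m^\tau$ and $G_m^\sigma$ so that each edge differs with probability $O(\eta)$. For a small enough constant $\eta>0$, this gives $\mathbb EY(G_m^\tau)\le\delta n/2$. Hence $\mathbb P(Y(G_m^\tau)>\delta n)\le e^{-\Omega(n)}$, uniformly in such $\tau$. By the Chernoff bound, the remaining maps form an $e^{-\Omega(n)}$ fraction of $[k]^n$. Therefore, for some $\varepsilon>0$,
$$\mathbb E[Z(G_m);\ Y>\delta n]=\sum_\tau\mathbb P(\tau\text{ is proper})\,\mathbb P(Y(G_m^\tau)>\delta n)\le e^{(a-\varepsilon)n}.$$
By (11), Jensen's inequality and the bound $Z^{1/n}\le k$, we get $\mathbb E[Z(G_m)^{1/n}]\le e^{a-\varepsilon}+o(1)$. For $d_1>d$, the graph $G(n,d_1/n)$ can be coupled to contain every edge of $G_m$ whp. This proves (B).

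**Conclusion.** Let $0<d_0<d_c$. Choose $d\in[d_-,d_c)$ with $d>d_0$, and let $d_1\uparrow d$ in (A). By (10), $\underline\Phi(d_0)=\overline\Phi(d_0)=e^{a(d_0)}$. Since $e^a$ is analytic, statement 1 follows.

Let $d_0>d_c$. Choose $d\in(d_c,d_+]$ with $d<d_0$, and let $d_1\downarrow d$ in (B). By (10), $\overline\Phi(d_0)\le e^{a(d_0)-\varepsilon}$. This is statement 3.

Finally, suppose that $d_c$ is smooth. By statement 1 and the identity theorem, $\Phi=e^a$ on a neighbourhood of $d_c$. This contradicts statement 3, which proves statement 2. ∎
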